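\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{mteor}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Ch{\widehat{\mathbb{C}}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\cD{\mathcal{D}}
\def\m{\mathcal{M}_{\Gamma}}
\def\CG{\mathcal{C}_{\Gamma}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Mating quadratic maps with the modular group:\\ a short route to the modular Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bullett and Lomonaco that the modular Mandelbrot set $\m$ is homeomorphic to the parabolic Mandelbrot set $\mathcal M_1$, by a dynamical homeomorphism which is conformal on the interior and extends to a neighbourhood away from the root. The inverse map comes from one fixed quasiconformal model, and its value is read off from a cross-ratio. The proof uses no Yoccoz inequality, no limbs and no computer algebra.
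\end{abstract}

\section{Introduction}

In 1994 Bullett and Penrose \cite{BP} found that a quadratic map and the modular group $\Gamma=PSL(2,\Z)$ can act together on the Riemann sphere, inside a single holomorphic correspondence. Their examples belong to the family $\F_a:z\to z'$ given by
\[
\left(\frac{az+1}{z+1}\right)^2+\left(\frac{az+1}{z+1}\right)\left(\frac{az'-1}{z'-1}\right)+\left(\frac{az'-1}{z'-1}\right)^2=3 .
\]
For $a$ in the Klein combination locus, the sphere splits into a regular set $\Omega$ and a limit set $\Lambda=\Lambda_-\cup\Lambda_+$. Write $\CG$ for the set of these parameters for which $\Lambda$ is connected. The \emph{modular Mandelbrot set} is $\m=\CG\cap\overline\D(4,3)$, and its root is $a=7$.

Bullett and Lomonaco \cite{BL1} showed that the appropriate quadratic maps are those of the family $Per_1(1)$,
\[
P_A(z)=z+1/z+A .
\]
Their conjugacy classes are parametrised by $B=1-A^2$, and their connectedness locus is the \emph{parabolic Mandelbrot set} $\mathcal M_1$. One calls $\F_a$ a \emph{mating} between $P_A$ and $\Gamma$ if two conditions hold. On $\Omega$, the correspondence is conformally conjugate to the pair $\alpha(\tau)=\tau+1$, $\beta(\tau)=\tau/(\tau+1)$ on the upper half-plane $\H$. On a neighbourhood of $\Lambda_-$, pinched at the parabolic point and its other preimage, the branch preserving $\Lambda_-$ is hybrid equivalent to $P_A$.

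Our purpose is to reprove the main result of \cite{BL3}.

\begin{mteor}
There is a homeomorphism $\chi:\m\to\mathcal M_1$, with $\chi(7)=1$, such that:

(i) if $\chi(a)=1-A^2$, then $\F_a$ is a mating between $P_A$ and $\Gamma$;

(ii) $\chi$ maps the interior of $\m$ conformally onto the interior of $\mathcal M_1$;

(iii) the restriction of $\chi$ to $\m\setminus\{7\}$ extends to a homeomorphism from an open set containing $\m\setminus\{7\}$ onto an open subset of $Per_1(1)$ containing $\mathcal M_1\setminus\{1\}$.
\end{mteor}

In \cite{BL3}, part (iii) is stated after removing a neighbourhood $N$ of the root, with an extension depending on $N$. Here one extension serves for every $N$. We also recover:

\begin{mcor}
$\CG=\m$.
\end{mcor}

By the theorem of Petersen and Roesch \cite{PR}, it follows that $\m$ is homeomorphic to the classical Mandelbrot set.

\medskip
\noindent\textbf{Earlier work.}
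The proof in \cite{BL3}, the only one we know of, straightens $\F_a$ by means of invariant arcs and a holomorphically moving tubing. It needs a parameter lune, obtained from the Yoccoz inequality of \cite{BL2}, and dynamical lunes, obtained from resultants. The exterior, the boundary, the hyperbolic components and the queer components are treated separately. The tubing is not available at the root, so surjectivity and continuity at the root rely on the limb structure of both sets.

We perform the surgery in the opposite direction. The idea of gluing the Farey map into a parabolic basin, and then welding two copies of the result, is due to Bullett, Lomonaco, Lyubich and Mukherjee \cite{BLLM}, who used it to prove that matings exist. It follows the anti-holomorphic construction of Lyubich, Mazor and Mukherjee \cite{LMM}. The survey \cite{LM} reports a dynamical bijection for the bicritical families, with continuity as a conjecture. Our continuity proof adapts the compactness and open mapping argument of Douady and Hubbard \cite{DH}. The conformal rigidity of the modular surface, which gives us injectivity, is exploited outside $\m$ in \cite{BLNSR} to tessellate parameter space. What we add is the use of a cross-ratio to treat all parameters together, and an elementary argument placing the locus in $\overline\D(4,3)$.

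Besides textbook material, we use two theorems: the uniformisation of $\Omega$ from \cite{BL1}, and Milnor's theorem that $\mathcal M_1$ is connected. Both are also inputs to \cite{BL3}. Nothing is taken from \cite{BL2}, \cite{BL3} or \cite{PR}.

\medskip
\noindent\textbf{Strategy of proof and layout of paper.}
Section \ref{fam} fixes coordinates. In Section \ref{surg} we build one quasiconformal map between two model dynamical systems. Transplanting it into the basin of $P_A$ turns $P_A$ into a correspondence, whose parameter $\kappa(A)$ is a M\"obius function of a cross-ratio of four marked points. The dilatation does not depend on $A$, so the root needs no special estimate. In Section \ref{homeo} we show that $\kappa$ is injective, continuous, and holomorphic on the interior of the connectedness locus. Reversing the surgery shows that it attains all of $\CG$. Finally, Julia's lemma and the maximum principle confine the image of the connectedness locus to the disc.

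\section{The families $\F_a$ and $Per_1(1)$}\label{fam}

\subsection{The family $\F_a$}

In the coordinate $Z=(az+1)/(z+1)$, the correspondence sends a point to the images under $J$ of its two \emph{partners}, the other points in its fibre under $Z^3-3Z$. Here $J$ is the M\"obius involution fixing $1$ and $a$. We shall work with
\[
w=\frac{Z+2}{Z-1},\qquad \kappa=\frac{7-a}{a-1},\qquad R(w)=\frac{27}{Z^3-3Z+2}=\frac{(w-1)^3}{w},
\]
and regard $\CG$ and $\m$ as subsets of the $\kappa$-plane. The disc $\overline\D(4,3)$ becomes $\{\re\kappa\ge0\}$, and the root becomes $\kappa=0$. The involution is $J(w)=3+\kappa-w$, with fixed points $\infty$ and $m=(3+\kappa)/2$. The critical points of $R$ are $1$, $\infty$ and $c=-1/2$, and $R(c)=R(4)=27/4$. Moreover
\begin{equation}\label{diff}
R(w)-R(w')=(w-w')\left(w+w'-3+\frac1{ww'}\right).
\end{equation}

We recall from \cite[\S3]{BL1} that $\Omega$ and $\Lambda$ are completely invariant, that $\Lambda_+=J(\Lambda_-)$, and that $\Lambda_-\cap\Lambda_+=\{\infty\}$. If $\re\kappa>0$ or $\kappa=0$, then $\kappa$ is in the Klein combination locus and
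\[
\Lambda_-=\bigcap_{n\ge0}\F^{-n}(\overline\Delta_J),\qquad\text{where }\ \Delta_J=\{\re w<\re m\}.
\]
Closures are taken in $\Ch$.

\begin{lemma}\label{half}
(a) No two points of the half-plane $\{\re w\ge 3/2\}$ are partners. Hence, if $\re\kappa\ge0$, then $\F^{-1}(\overline\Delta_J)\subset\overline\Delta_J$, and no point has two distinct images in $\overline\Delta_J$.

(b) If $\re\kappa>0$ or $\kappa=0$, and $c\in\Lambda_-$, then $\kappa\in\m$.
\end{lemma}

\begin{proof}
(a) Suppose $w,w'$ are partners in the half-plane, and put $s=w+w'-3=-1/(ww')$. Then $\re s\ge0$, $0<|s|\le4/9$ and $1/w+1/w'=-s(3+s)$. The real part of the left side is at least $\frac32(|w|^{-2}+|w'|^{-2})\ge3|s|$. That of the right side is at most $|s|^2$, a contradiction.

(b) Each set $\F^{-n}(\overline\Delta_J)$ contains $J(4)$, where the two values of $\F^{-1}$ coincide. By induction these nested compact sets are connected.
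\end{proof}

Let $\sigma(\tau)=-1/\tau$ and $\rho(\tau)=-1/(\tau+1)$, so that $\alpha=\sigma\rho$ and $\beta=\sigma\rho^2$. The rotation $\rho$ has order three and fixes $\omega=e^{2\pi i/3}$. Put $\eps=\sigma(\omega)=e^{\pi i/3}$.

\begin{teor}[{\cite[Theorem A]{BL1}}]\label{thmA}
For $\kappa\in\CG$ there is a conformal isomorphism $\psi:\H\to\Omega$ conjugating $\{\alpha,\beta\}$ to $\F$.
\end{teor}

Any two of $\tau,\rho\tau,\rho^2\tau$ share an image under $\{\alpha,\beta\}$, and the last two share $\sigma\tau$. Therefore $\psi$ carries $\rho$-orbits to fibres of $R$, and $\psi\circ\sigma=J\circ\psi$. In particular $\psi(\omega)=1$ and $\psi(i)=m$.

\subsection{$Per_1(1)$}

For the local theory of parabolic points we refer to \cite{M2}. Let $\A_A$ be the parabolic basin of $\infty$ for $P_A$, with $\A_0$ the right half-plane, and let $K_A=\Ch\setminus\A_A$. The set $K_A$ is connected unless both critical points $\pm1$ lie in $\A_A$.

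If $\re A>0$ then $1\in\A_A$, and if $\re A<0$ then $-1\in\A_A$. If $A\ne0$ is imaginary, then both lie in $\A_A$, by the symmetry $z\mapsto-\bar z$. So $A\mapsto1-A^2$ is a homeomorphism onto $\mathcal M_1$ from
\[
M=\{A:\ -1\in K_A\}\subset\{\re A>0\}\cup\{0\}.
\]

\begin{teor}[Milnor {\cite[Theorem 4.2]{M1}}]\label{milnor}
The set $\C\setminus\mathcal M_1$ is conformally a punctured disc, and $\mathcal M_1$ is compact and connected.
\end{teor}

Our model basin is $\A_2=\C\setminus(-\infty,0]$, with coordinate $u$. Put
\[
W=\{u\in\C:\re u\ge0,\ u\ne0\},\qquad W_2=\{u\in\C:\re u\ge2\}.
\]
Then $P_2:W\to W_2$ is a double cover, branched at $1$. Call $A$ \emph{admissible} if there is a univalent function $b_A$ on a neighbourhood of $W$ such that
\[
b_A\circ P_2=P_A\circ b_A,\qquad b_A(1)=1,\qquad b_A(u)\to\infty\ \text{ as }u\to\infty\text{ in }W .
\]
Injectivity forces $b_A(1/u)=1/b_A(u)$. Hence $P_A^{-1}(b_A(W_2))=b_A(W)$, and this set omits $-1$.

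Every $A\in M$ is admissible, and then $b_A$ extends to a conformal conjugacy $\A_2\to\A_A$. This is the standard conjugacy, obtained by matching Fatou coordinates and lifting repeatedly. For instance $b_0(u)=\sqrt u$.

We use Koebe's theorems in the following form. If $g$ is univalent on $\D(u,r)$ and omits $z_*$, and $|u'-u|\le3$, then for large $r$
\begin{equation}\label{koebe}
\frac{g(u')-z_*}{g(u)-z_*}=1+O(1/r),\qquad \frac{g'(u')}{g'(u)}=1+O(1/r),
\end{equation}
with absolute constants.

\begin{lemma}\label{adm}
(a) For admissible $A$, the map $b_A$ is unique, and $\A_A$ is the set of points whose orbits enter $b_A(W)$.

(b) The non-zero admissible parameters form an open set, on which $b_A$ depends holomorphically on $A$. On this set, and also on $M$, the map $A\mapsto b_A|_W$ is continuous for uniform convergence in the spherical metric.

(c) Let $P$ be a quadratic rational map. Let $b$ be univalent near $W$, with $b\circ P_2=P\circ b$ and $b(u)\to\infty$ as $u\to\infty$ in $W$. Then, after an affine change of coordinate, $P=P_A$ and $b=b_A$ for an admissible $A$.
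\end{lemma}

\begin{proof}
(a) Clearly $b_A(W)\subset\A_A$. Let $\Phi_A:\A_A\to\C$ be the Fatou coordinate with $\Phi_A(1)=0$. The map $b_A$ induces a holomorphic injection between the spaces of grand orbits. Both are copies of $\C/\Z$, so the injection is onto and $\Phi_A\circ b_A=\Phi_2$. Since $\Phi_A$ is univalent on a petal, this determines $b_A$.

(b) Let $A_0\neq0$ be admissible. For $A$ near $A_0$, the function $\Phi_A$ is holomorphic in $A$. It has an inverse branch, uniformly asymptotic to $A\zeta$, on a fixed sector $\{|\zeta|>r,\ |\arg\zeta|<3\pi/4\}$. This solves $\Phi_A\circ b=\Phi_2$ outside a compact part of $W_2$.

Now $\Phi_2$ is univalent on $\{\re u>1\}$, since $P_2$ is. So $\Phi_{A_0}'\ne0$ on $b_{A_0}(W_2)$, and the implicit function theorem continues the solution over the compact part. The resulting $b$ is a univalent conjugacy near $W_2$, holomorphic in $A$ and uniformly close to $b_{A_0}$. It therefore omits the critical value $A-2$, and it sends $4$ to $A+2$, the solution of $\Phi_A=1$ near $A_0+2$. Hence it lifts through $P_2$ and $P_A$ to the required map on $W$.

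It remains to consider $A_k\to0$ in $M$. The maps $b_{A_k}$ are univalent on $\A_2$, omit $0$, and send $1,4$ to $1,A_k+2$. So they form a normal family, whose limits are univalent conjugacies from $P_2$ to $P_0$. By (\ref{koebe}), for large $u\in W$,
\[
\left|\frac{A_k}{b_{A_k}(u)}+\frac1{b_{A_k}(u)^2}\right|\le \frac{C}{|u|}.
\]
Thus $b_{A_k}(u)\to\infty$ as $k$ and $|u|$ tend to infinity. By (a) every limit is $b_0$, and the convergence is uniform on $W$.

(c) Applying (\ref{koebe}) at large real $u$ gives $P(b(u))/b(u)\to1$. So $\infty$ is a fixed point of multiplier $1$. Place the critical point $b(1)$ at $1$ and the other at $-1$.
\end{proof}

Let $\U$ be the set of admissible $A$ with $\re A>0$. It is an open neighbourhood of $M\setminus\{0\}$, on which $A\mapsto1-A^2$ is injective.

\section{The surgery}\label{surg}

\subsection{The model map}

Let $Y=\H/\langle\rho\rangle$, and write $[\tau]$ for the class of $\tau$. The ideal triangle $\Pi\subset\H$ with vertices $-1,0,\infty$, sides included, is $\rho$-invariant. The quadrant $\{\tau\in\H:\re\tau\ge0\}$ projects injectively onto a set $Y_+$, the closure of $Y\setminus[\Pi]$. The \emph{Farey map} is the proper map
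\[
F:Y_+\to Y,\qquad F[\tau]=[\sigma\tau]=[\alpha^{-1}\tau]=[\beta^{-1}\tau]\quad(\re\tau\ge0).
\]
It is an orientation-reversing involution on $\partial Y_+$. Every $F$-orbit reaches $[\Pi]$, because the images of $\Pi$ tile $\H$. For the sector $S=\{0<\arg\tau<\pi/3\}$ we have $F^{-1}[S]=[\alpha S\cup\beta S]\subset[S]$.

\begin{lemma}\label{model}
There is a quasiconformal homeomorphism $\Theta:\A_2\to Y$ such that:

(a) $\Theta(W_2)=Y\setminus[S]$ and $\Theta(W)=Y\setminus F^{-1}[S]$, and $\Theta\circ P_2=F\circ\Theta$ wherever $\re u\le0$;

(b) as $u\to\infty$ in $W$, we can write $\Theta(u)=[\tau]$ with $\im\tau\to\infty$.
\end{lemma}

\begin{proof}
The reflection $[\tau]\mapsto[1/\bar\tau]$ of $Y$ commutes with $F$. It has fundamental domain $\mathcal T=\{|\tau|\ge1,\ \re\tau\ge-1/2\}$. We first map the lower half of $W$ onto $\mathcal T\setminus\alpha S$. Prescribe
\begin{equation}\label{bv}
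-it\mapsto1+t\eps\quad(t>0),\qquad 2-i(t-1/t)\mapsto t\eps\quad(t\ge1).
\end{equation}
Send $(0,\infty)$ onto $\partial\mathcal T\cap\H$ by a piecewise smooth bi-Lipschitz map which takes $2$ to $\eps$ and is isometric near $\infty$.

The second ray in (\ref{bv}) cuts source and target into two pieces each. Far out, these are two half-strips and two sectors, with asymptotically isometric boundary values, so linear interpolation gives a bi-Lipschitz extension there. What remains are bounded Jordan domains with piecewise smooth boundaries and no zero angles. A bi-Lipschitz map between the boundaries of such domains extends quasiconformally.

Extend to $W$ by reflection. Then (b) holds. Since $P_2(-it)=2-i(t-1/t)$, the relation $\Theta\circ P_2=F\circ\Theta$ holds on $\partial W$.

The map $P_2$ sends each of the two open left quadrants conformally onto $\A_2\setminus W_2$. Define $\Theta$ inductively to be $\alpha\circ\Theta\circ P_2$ on the lower quadrant and $\beta\circ\Theta\circ P_2$ on the upper one, using representatives in $S$. Every $P_2$-orbit reaches $W$, and every $F$-orbit leaves $F^{-1}[S]$. So we obtain a homeomorphism onto $Y$, with no increase in dilatation.
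\end{proof}

We fix $\Theta$ from now on, and put $Y_0=\Theta(W)$.

\subsection{Surgery for the whole family}

Let $A$ be admissible, and set
\[
V=\Ch\setminus\overline{b_A(W_2)},\qquad V'=P_A^{-1}(V)=\Ch\setminus\overline{b_A(W)}.
\]
The set $V'$ is a neighbourhood of $K_A$ pinched at $0$ and $\infty$.

Let $\mu_A$ be the Beltrami form of $\Theta\circ b_A^{-1}$ on $b_A(W)$, spread over $\A_A$ by pulling back under $P_A|_{V'}$, and zero on $K_A$. Its norm is independent of $A$. When $A\in M$, it is the Beltrami form of $\Theta\circ b_A^{-1}$ on all of $\A_A$. Let $\phi=\phi_A$ be the quasiconformal homeomorphism with Beltrami form $\mu_A$, and put
\[
j=j_A=\phi\circ b_A\circ\Theta^{-1}:Y_0\to\C .
\]
We normalise by $\phi(\infty)=\infty$, $\phi(A-2)=27/4$ and $j[\omega]=0$.

The map $j$ is conformal. The set $T=j[\Pi]\cup\{\infty\}$ is a closed Jordan disc, and we write $\cD$ for its complement. Define $G:\overline\cD\to\Ch$ by
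\[
G=\begin{cases}\phi\circ P_A\circ\phi^{-1}&\text{on }\phi(\overline{V'}),\\ j\circ F\circ j^{-1}&\text{on }j(Y_0\cap Y_+).\end{cases}
\]
The two formulae agree on their common boundary, by Lemma \ref{model}. The second tends to $\infty$ at $\phi(0)$ and at $\infty$, because $F$ maps $Y_0\cap Y_+$ properly into $\Theta(W_2)$. So $G$ is continuous. It is holomorphic on $\cD$, since quasiarcs and points are removable.

\begin{prop}\label{weld}
There are a parameter $\kappa=\kappa(A)$ and a Jordan domain $D\ni4$, which $J$ exchanges with its exterior, such that $R$ maps $\overline D$ homeomorphically onto $\overline\cD$ and
\[
G=R\circ J\circ(R|_{\overline D})^{-1}.
\]
Moreover $(R|_D)^{-1}(\phi(-1))=J(c)$, $j[i]=R(m)$, and
\begin{equation}\label{ratio}
\frac{j[\eps]-j[\omega]}{j[i]-j[\omega]}=\frac{R(J(1))}{R(m)}=4+\frac4{2+\kappa}.
\end{equation}
\end{prop}

\begin{proof}
Form a topological sphere $X$ from $\overline\cD\times\{+,-\}$ by identifying $(y,+)$ with $(G(y),-)$ for $y\in\partial\cD$. Define
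\[
J(y,\pm)=(y,\mp),\qquad \mathcal R(y,+)=y,\qquad \mathcal R(y,-)=G(y).
\]
Let $p=(\infty,\pm)$. Along the rest of the seam use the chart which sends $\tau$ to $(j[\tau],+)$ if $\re\tau\ge0$, and to $(j[\sigma\tau],-)$ if $\re\tau\le0$. In this chart $J$ is $\sigma$ and $\mathcal R$ is $\tau\mapsto j[\tau]$.

Thus $X\setminus\{p\}$ is a simply connected Riemann surface on which $J$ and $\mathcal R$ are holomorphic. It is not a disc, since the non-constant meromorphic function $1/\mathcal R$ tends to $0$ at its end. So $X$ is a Riemann sphere, $J$ is a M\"obius involution, and $\mathcal R$ is rational.

The only zero of $\mathcal R$ is $(j[\eps],-)$, and it is triple. So $\mathcal R$ has degree three. Its poles are $p$ and $(\phi(0),-)$. The pole $p$ is double, because each point of $\phi(V)$ near $\infty$ has a preimage near $p$ in each sheet.

Choose the coordinate $w$ in which the zero, the simple pole and $p$ are $1,0,\infty$. Then $\mathcal R$ is a constant multiple of $R$. Its remaining critical point is $(\phi(-1),-)$, with value $27/4$. So this point is $c$, and $\mathcal R=R$. As $J$ fixes $\infty$, it has the form $3+\kappa-w$. Take $D=\cD\times\{+\}$.

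Finally $m=(j[i],+)$ and $J(1)=(j[\eps],+)$. The last equality in (\ref{ratio}) follows from
\[
R(J(1))=\frac{(1+\kappa)^3}{2+\kappa},\qquad R(m)=\frac{(1+\kappa)^3}{4(3+\kappa)}.\qedhere
\]
\end{proof}

Since $R(m)\ne0$, we have $\kappa(A)\neq-1$, so the corresponding $a$ is finite. Define
\[
\eta=\eta_A=J\circ(R|_{\overline D})^{-1}\circ\phi:\ \overline V\to J(\overline D).
\]
This embedding is quasiconformal on $V$, and $\bar\partial\eta=0$ almost everywhere on $K_A$. It fixes $\infty$ and sends $-1$ to $c$. For $z\in V'$, the points $\eta(z)\in J(D)$ and $J\eta(P_A(z))\in D$ have the same image under $R$, so they are partners. By continuity,
\begin{equation}\label{conj}
\eta(P_A(z))\in\F(\eta(z))\quad\text{for }z\in\overline{V'}.
\end{equation}
Thus $\eta$ is a hybrid conjugacy from $P_A$ to a branch of $\F$. As $\phi(K_A)$ is completely invariant under $G$, we also have
\begin{equation}\label{lim}
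R^{-1}(\phi(K_A))=\eta(K_A)\cup J\eta(K_A).
\end{equation}

\section{The map $\kappa:M\to\m$ is a homeomorphism}\label{homeo}

\subsection{Injectivity}

\begin{prop}\label{inj}
The map $\kappa$ is injective on the set of admissible parameters.
\end{prop}

\begin{proof}
We recover $A$ from $\kappa=\kappa(A)$. Consider the equivalence relation on $\Ch$ generated by $R(w)\sim R(J(w))$. It depends only on $\kappa$, and by Proposition \ref{weld} it is generated by $y\sim G(y)$.

The connected open set $E=\phi(\A_A)$ is a union of classes. The $G$-orbit of each $y\in E$ enters $j(Y_0)$, and then reaches a point $j[\tau]$ with $\tau\in\Pi$. Put $\pi(y)=\Gamma\tau$. This defines a holomorphic surjection $\pi:E\to\H/\Gamma$, with $\pi(j[\tau])=\Gamma\tau$ for all $[\tau]\in Y_0$. Its fibres are exactly the classes, since $\Gamma$ identifies points of $[\Pi]$ only through the involution $F$ of the boundary.

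The class of $0$ is therefore discrete in $E$. It contains the $\phi$-images of all iterated $P_A$-preimages of $b_A(2)$, since $\Theta(2)=[\eps]$. So it accumulates at every point of $\partial E$. Hence $E$ is determined by $\kappa$: it is the component containing $0$ of the complement of the accumulation set of this class.

Now suppose $\kappa(A')=\kappa$, and use primes for the objects attached to $A'$. Then $E'=E$, and $\pi,\pi'$ have the same fibres. So they differ by a conformal automorphism of $\H/\Gamma\cong\C$. This automorphism fixes $\Gamma\omega=\pi(0)$ and $\Gamma i=\pi(R(m))$, so $\pi'=\pi$.

The projection $Y\to\H/\Gamma$ is injective near $[\omega]$. Hence $j'=j$ near $[\omega]$, and so on $Y_0$. It follows that $\cD'=\cD$, and that $G'=G$ by the identity theorem. Consequently $(\phi')^{-1}\circ\phi$ conjugates $P_A$ to $P_{A'}$, and equals $b_{A'}\circ b_A^{-1}$ on $b_A(W)$. It is then conformal on $\A_A$, and its dilatation vanishes almost everywhere on $K_A$. So it is a M\"obius map fixing $\infty$ and $\pm1$, and $A'=A$.
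\end{proof}

\subsection{Continuity, and holomorphicity on the interior}

\begin{prop}\label{cont}
The map $j_A$, in the uniform spherical metric, and each of the points $\phi_A(P_A^n(-1))$ depend continuously on $A\in\U$, and also on $A\in M$. By (\ref{ratio}), so does $\kappa(A)$.
\end{prop}

\begin{proof}
Let $A_k\to A$ in $\U$ or in $M$. For a homeomorphism $\phi$ of the sphere, write
\[
d(A,\phi)=\big(\phi\circ b_A|_W,\ (\phi(P_A^n(-1)))_{n\ge0}\big),\qquad d(A)=d(A,\phi_A).
\]
It suffices to show that $d(A_k)\to d(A)$ along a subsequence. The maps $\phi_{A_k}$ are normalised and uniformly quasiconformal, so we may assume that they converge to a quasiconformal map $\phi$. By Lemma \ref{adm}(b), $d(A_k)\to d(A,\phi)$.

By the same lemma, $\phi\circ b_A\circ\Theta^{-1}$ is conformal in the interior of $Y_0$, and $\phi\circ P_A\circ\phi^{-1}$ is holomorphic on $\phi(V')$, each being a limit of such maps. So the Beltrami form of $\phi$ is $\mu_A+\nu$, where $\nu$ is $P_A$-invariant and supported on $K_A$.

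For $|t|<1/\|\nu\|_\infty$, let $h_t$ have Beltrami form $t\nu$ and fix $\pm1$ and $\infty$. It is conformal on $\A_A$. By Lemma \ref{adm}(c), it conjugates $P_A$ to a map $P_{A(t)}$, where $A(t)$ is admissible and $b_{A(t)}=h_t\circ b_A$. The function $A(t)=h_t(A+2)-2$ is holomorphic.

The map $\phi^t=\phi_{A(t)}\circ h_t$ has Beltrami form $\mu_A+t\nu$ and the same normalisation as $\phi_A$. So it is continuous in $t$, and $\phi^1=\phi$. Also
\[
d(A(t))=d(A,\phi^t).
\]
If $A(t)$ is constant, then $d(A,\phi)=d(A(1))=d(A)$, as required. Otherwise $A(t)$ is an open map. Then for large $k$ we have $A_k=A(t_k)$ with $t_k\to0$, and $d(A_k)=d(A,\phi^{t_k})\to d(A)$.
\end{proof}

\begin{prop}\label{hol}
The map $\kappa$ is holomorphic on the interior of $M$.
\end{prop}

\begin{proof}
Let $A_0$ be an interior point. The maps $b_A:\A_2\to\A_A$ are locally bounded, and are holomorphic in $A$ on $W$. Hence they are holomorphic in $A$ throughout $\A_2$. So $h_A=b_A\circ b_{A_0}^{-1}$ is a holomorphic motion of $\A_{A_0}$. By the theorems of Bers and Royden \cite{BR}, for $A$ near $A_0$ it extends to a motion of the sphere by quasiconformal maps, whose Beltrami forms $\nu_A$ are holomorphic in $A$. This extension need not respect the dynamics.

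The map $\phi_A\circ h_A$ fixes $\infty$. Its Beltrami form is $\mu_{A_0}$ on $\A_{A_0}$ and $\nu_A$ on $K_{A_0}$, so it is holomorphic in $A$. The left side of (\ref{ratio}) is the cross-ratio of the images of four fixed points under this map. It is therefore holomorphic in $A$, by the measurable Riemann mapping theorem.
\end{proof}

\subsection{Every parameter in $\CG$ is attained}

\begin{prop}\label{surj}
For each $\kappa\in\CG$ there is $A\in M$ with $\kappa(A)=\kappa$ and $\Lambda=R^{-1}(\phi_A(K_A))$.
\end{prop}

\begin{proof}
Let $\psi$ be as in Theorem \ref{thmA}, and put $K=R(\Lambda)$. Then $j[\tau]=R(\psi(\tau))$ is a conformal map from $Y$ onto $\Ch\setminus K$, and it satisfies (\ref{ratio}).

We claim that $\psi(\tau)\to\infty$ as $\im\tau\to\infty$. We have $R\psi(\tau)=RJ\psi(\tau+1)$, and $\psi$ omits $0$. By (\ref{koebe}), a finite cluster value is therefore either a common pole of $R$ and $R\circ J$, or a multiple zero of
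\[
R(w)-R(J(w))=2(w-m)\left(\kappa+\frac1{m^2-(w-m)^2}\right).
\]
In both cases it equals $m$. But $m\in\Omega$, whereas cluster values lie in $\partial\Omega$. This proves the claim.

Hence $\psi(i\R_{>0})\cup\{\infty\}$ is a Jordan curve. Let $D$ be the side containing $\psi(\{\re\tau>0\})$. The function $R$ is injective on $\partial D$ and has no zero in $\overline D$. By the argument principle it maps $D$ conformally onto the complement of $j[\Pi]\cup\{\infty\}$. The map $G=R\circ J\circ(R|_{\overline D})^{-1}$ preserves $K$ and satisfies $G\circ j=j\circ F$.

Put $e=j\circ\Theta$, and define
\[
g=e\circ P_2\circ e^{-1}\ \text{ off }K,\qquad g=G\ \text{ on }K.
\]
By Lemma \ref{model}(a), $g=G$ outside $e(W)$. Points $e(u)$ with $u\in W$ approach $K$ only as $u\to\infty$ or $u\to0$. In both cases $g(e(u))\to\infty$, by Lemma \ref{model}(b) and the claim. The accumulation points lie in the finite set $G^{-1}(\infty)$; for $u\to0$ this is because $F$ is proper. So $g$ is continuous, and it is quasiregular off a finite set, hence everywhere. Counting preimages of a point outside $K$ shows that its degree is two.

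The Beltrami form of $e^{-1}$, extended by zero on $K$, is $g$-invariant. Let $\phi^{-1}$ integrate it and fix $\infty$. Then $\phi^{-1}\circ g\circ\phi$ is a quadratic rational map, and $\phi^{-1}\circ e$ is conformal. By Lemma \ref{adm}(c), we may normalise them to be $P_A$ and $b_A$.

The domain $\phi^{-1}(\Ch\setminus K)$ is completely invariant, so it is $\A_A$ by Lemma \ref{adm}(a). It contains only one critical point, so $A\in M$. The Beltrami form of $\phi$ is $\mu_A$, so $\phi$ is a constant multiple of $\phi_A$. Now (\ref{ratio}) gives $\kappa(A)=\kappa$. Since $j[i]=R(m)=j_A[i]$, the constant is $1$.
\end{proof}

\subsection{The image of $M$ lies in the disc}

\begin{lemma}\label{side}
If $A\in M$ and $\re\kappa(A)\ge0$, then $\eta(K_A)\subset\overline\Delta_J$.
\end{lemma}

\begin{proof}
The iterated preimages of $\infty$ are dense in $\partial K_A$. By (\ref{conj}) and Lemma \ref{half}(a), the boundary of $\eta(K_A)$ lies in $\overline\Delta_J$. So the half-plane $J(\Delta_J)$ is either disjoint from $\eta(K_A)$ or contained in it. The latter is impossible, because $R(m)=j[i]\notin\phi(K_A)$, and so $m\notin\eta(K_A)$.
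\end{proof}

By (\ref{diff}), a point $w\in\C\setminus[0,4]$ has the two distinct finite images $\kappa+\frac12\big(3+w\pm(w-1)\sqrt{1-4/w}\big)$. The plus sign gives the branch
\[
f_\kappa(w)=f_0(w)+\kappa=w+\kappa-w^{-2}+O(w^{-3}).
\]
Let $L=\{\re w<3/2\}$, and let $L'\subset L$ be the set of partners of points with $\re w>3/2$. The set $L'$ is connected, since both partners of $4$ equal $c$. It misses $[0,\infty)$, by Lemma \ref{half}(a), because the partners of a point of $(0,4)$ are complex conjugates. For imaginary $\kappa$ we have $\Delta_J=L$, and $f_\kappa:L'\to L$ is a double cover with critical point $c$ and critical value $\kappa-1$.

\begin{lemma}\label{orbit}
If $\re\kappa\le0$, the orbit $c_n(\kappa)=f_\kappa^n(c)$ is defined for all $n$, lies in $L\setminus[0,\infty)$, and tends to $\infty$.
\end{lemma}

\begin{proof}
For $\kappa=0$ this holds because $f_0(w)<w$ on $(-\infty,0)$.

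Next let $\kappa=is$ with $s\ne0$. By symmetry we may take $s>0$. There is an inverse attracting Fatou coordinate, with
\[
f_\kappa(\Psi(\zeta))=\Psi(\zeta+\kappa),\qquad \Psi(\zeta)=\zeta+\frac1{\kappa\zeta}+O(\zeta^{-2}),
\]
defined for large $\zeta$ with $|\arg(\zeta/\kappa)|<5\pi/6$. Given $\delta>0$, it maps some quadrant $\{\re\zeta<3/2-\delta,\ \im\zeta>r\}$ into $L$. As long as the image omits $\kappa-1$, we can lift through $f_\kappa:L'\to L$ and replace $r$ by $r-s$.

Suppose that this process never stops, for any $\delta$. Then $\Psi$ extends to a holomorphic self-map of the half-plane $L$, with angular derivative $1$ at $\infty$. Julia's lemma gives $\re\Psi(\zeta)\le\re\zeta$ on $L$. This contradicts the expansion of $\Psi$ on the ray $\arg\zeta=5\pi/4$. So $\kappa-1=\Psi(\zeta)$ at some stage. Then $c_{n+1}=\Psi(\zeta+n\kappa)$ stays in $L'$ and tends to $\infty$.

Finally we show by induction on $n\ge1$ that $c_n(\kappa)-n\kappa$ is bounded and holomorphic on $\{\re\kappa\le0\}$. This is clear for $n=1$. If it holds for $n$, the maximum principle gives
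\[
\re c_n(\kappa)<3/2+n\re\kappa .
\]
The image of $\{\re\kappa<0\}$ under $c_n$ is thus an open subset of $L$, with boundary in $c_n(i\R)\subset L'$. The ray $[0,\infty)$ misses $L'$ and is not contained in $L$, so it misses this image. Hence $c_n$ takes its values in a closed set disjoint from $[0,4]$, on which $f_0(w)-w$ is bounded. This completes the induction. The displayed inequality shows that $c_n(\kappa)\to\infty$ when $\re\kappa<0$.
\end{proof}

\begin{prop}\label{disc}
We have $\kappa(0)=0$, and $\re\kappa(A)>0$ for all other $A\in M$.
\end{prop}

\begin{proof}
By Lemmas \ref{orbit} and \ref{half}(b), $0\in\m$. So $\kappa$ takes the value $0$ on $M$, by Proposition \ref{surj}. Let $X$ be a component of $\{A\in M:\re\kappa(A)\le0\}$. It suffices to show that $X=\{0\}$. Since $M$ is compact and connected, $X$ contains a point $A_0$ with $\re\kappa(A_0)=0$.

Put $\gamma_n(A)=\eta_A(P_A^n(-1))$. By (\ref{conj}), this is an $\F$-orbit of $c$. It is continuous in $A$ wherever it is finite. Indeed, $J(\gamma_n)$ is obtained by continuing the branch of $R^{-1}$ with $27/4\mapsto4$ along a path in $\cD$ to $\phi_A(P_A^n(-1))$. By Proposition \ref{cont}, this endpoint and the disc $T$ move continuously.

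At $A_0$, both $\gamma_n$ and $c_n$ stay in $\overline\Delta_J$, by Lemmas \ref{side} and \ref{orbit}. So they coincide there, by Lemma \ref{half}(a). Suppose inductively that $\gamma_n=c_n\circ\kappa$ on $X$. Then $\gamma_{n+1}$ is a continuous choice between the two distinct finite images of $c_n\circ\kappa$. As $X$ is connected, $\gamma_{n+1}=c_{n+1}\circ\kappa$ on $X$.

Thus, for $A\in X$, the orbit $P_A^n(-1)$ tends to $\infty$ without reaching it, and so enters an attracting petal. Since $-1\notin\A_A$, there is a second petal, and $A=0$.
\end{proof}

\subsection{Completing the proof of the Main Theorem}

Let $A\in M$. By Proposition \ref{disc}, the limit set of $\kappa(A)$ is defined by the half-plane $\Delta_J$. By Lemma \ref{side} and (\ref{conj}), we have $c\in\eta(K_A)\subset\Lambda_-$. So $\kappa(A)\in\m$, by Lemma \ref{half}(b). Together with Proposition \ref{surj}, this gives
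\begin{equation}\label{chain}
\kappa(M)\subset\m\subset\CG\subset\kappa(M).
\end{equation}
By Propositions \ref{inj} and \ref{cont}, $\kappa$ is a continuous bijection from the compact set $M$ onto $\m$, hence a homeomorphism. Define $\chi(\kappa(A))=1-A^2$. This is a homeomorphism from $\m$ onto $\mathcal M_1$, and it sends root to root.

(i) By Proposition \ref{surj} and (\ref{lim}), $\Lambda=\eta(K_A)\cup J\eta(K_A)$. Since $\eta(K_A)\subset\Lambda_-$ and $\Lambda_-\cap J(\Lambda_-)=\{\infty\}$, we get $\eta(K_A)=\Lambda_-$. So $\eta$ is the required hybrid conjugacy on the doubly pinched neighbourhood $V'$. Theorem \ref{thmA} supplies the conjugacy on $\Omega$.

(iii) The map $\kappa$ is continuous and injective on the open set $\U\supset M\setminus\{0\}$. By invariance of domain, it is a homeomorphism onto an open set containing $\m$ minus its root. The formula $\kappa(A)\mapsto1-A^2$, for $A\in\U$, is the required extension.

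(ii) Neither root is an interior point, so (iii) shows that $\chi$ maps interior onto interior. It is conformal there by Proposition \ref{hol}. \qed

\section{Proof of the Corollary}

The two ends of (\ref{chain}) are the same set, so all three inclusions are equalities. In particular $\CG=\m$. \qed

\end{document}
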